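\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[noadjust,sort]{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Nge}[1]{N_{\ge#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}
\newcommand{\trans}{^{\mathsf{T}}}
\DeclareMathOperator{\low}{low}

\begin{document}

\title{Ramsey numbers for regular and\\ nearly regular induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\Nge k$ be the least $n$ such that every graph on $n$ vertices has
a regular induced subgraph with at least $k$ vertices.
We prove that $\Nge k\ge k^2/5$ for large $k$, improving the bound
$((2e)^{-1}-o(1))k^2$ of Dyson and McKay.
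If the degrees are allowed to differ by $D$, where
$\sqrt{k\log k}\ll D\ll k$, we show that the corresponding number is
$(1+o(1))k^2/(2D)$.
If they are allowed to differ by a fixed factor $c>1$, we show that a
subgraph of order $\Omega(n/\log n)$ always exists, matching an upper
bound of Alon, Krivelevich and Sudakov.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms are natural.
The \emph{spread} of a graph is its maximum degree minus its minimum
degree. For $k\ge1$ and $D\ge0$, let $\Nge k(D)$ be the least $n$ such
that every graph on $n$ vertices has an induced subgraph with at least
$k$ vertices and spread at most~$D$. Define $N_k(D)$ in the same way
with exactly $k$ vertices, and write $\Nge k=\Nge k(0)$.
Cliques and independent sets have spread zero, so
\[
   \Nge k(D)\le N_k(D)\le R(k,k),
\]
where $R(k,k)$ is the diagonal Ramsey number.

The study of $\Nge k$ goes back to Erd\H{o}s, Fajtlowicz and Staton
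(see~\cite{E93,CG}). Their question is equivalent to the first of the
following, and the known lower bounds suggest the second.\\
Q1. Is $\log \Nge k=o(k)$?\\
Q2. Is $\Nge k=O(k^2)$?

Bollob\'as showed that $\Nge k\ge k^{2-o(1)}$ (see~\cite{CG}), and Alon,
Krivelevich and Sudakov~\cite{AKS} obtained
$\Omega(k^2/\log^{3/2}k)$. The best previous bound is
\[
    \Nge k\ge \bigl((2e)^{-1}-o(1)\bigr)k^2=(0.1839\ldots-o(1))k^2,
\]
due to Dyson and McKay~\cite{DM}. For small $k$, see~\cite{DM,Dy}.
In the constructions of \cite{AKS,DM}, each vertex has a type and the
edges are independent given the types. Levy~\cite{L} conjectured that
$(2e)^{-1}$ is optimal for models of this kind whose edge probability
is a fixed Lipschitz function of the types, bounded away from 0 and~1.
We pass this constant with a model outside that family, in which the
edges are strongly dependent.

\begin{thm}\label{t:main}
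  For all sufficiently large $k$, $\Nge k\ge \frac15k^2$.
\end{thm}

We do not answer Q1 or Q2, and no subexponential upper bound on
$\Nge k$ is known. However, once the degrees are given enough room to
absorb sampling errors, we can determine the answer asymptotically.

\begin{thm}\label{t:spread}
  Suppose that $D/\sqrt{k\log k}\to\infty$ and $D/k\to0$ as
  $k\to\infty$. Then both $\Nge k(D)$ and $N_k(D)$ equal
  $(1+o(1))k^2/(2D)$.
\end{thm}

The upper bound comes from a result on fractional subgraphs,
Theorem~\ref{t:weighted}. That result also implies that the fractional
analogue of Q2, with spread less than~1, has a positive answer.

The same method settles the order of a function introduced
in~\cite{AKS}. Let $f(n,c)$ be the largest $m$ such that every graph on
$n$ vertices has an induced subgraph with at least $m$ vertices whose
maximum degree is at most $c$ times its minimum degree.
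Alon, Krivelevich and Sudakov proved that $f(n,c)\ge n^{1-O(1/c)}$ for
$c\ge2.1$, that $f(n,1+\eps)\ge n^{\Omega(\eps^2/\log(1/\eps))}$ for
small $\eps>0$, and that $f(n,c)=O(n/\log n)$ for fixed~$c$.
They posed the problem of narrowing the gap.

\begin{thm}\label{t:ratio}
  For every fixed $c>1$, $f(n,c)=\Theta(n/\log n)$.
\end{thm}

Section~\ref{s:weak} gives a short proof of a weaker quadratic bound,
using a random graph that reappears in the proof of
Theorem~\ref{t:main} in Section~\ref{s:main}.
Theorems~\ref{t:spread} and~\ref{t:ratio} are proved in
Section~\ref{s:near}.

We use two standard tail bounds. If $X$ is a sum of independent
Bernoulli variables, then Chernoff's bounds~\cite[Section~2.1]{JLR} give
$\Pr(X\le\frac12\E X)\le e^{-\E X/8}$ and
\begin{equation}\label{chernoff}
   \Pr(\abs{X-\E X}\ge\lambda)\le 2e^{-\lambda^2/(3m)}
   \quad\text{if $\E X\le m$ and $0<\lambda\le m$}.
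\end{equation}
If $X$ is a sum of independent variables lying in intervals of lengths
$c_i$, then Hoeffding's inequality~\cite{H} gives
$\Pr(X\le\E X-\lambda)\le\exp(-2\lambda^2/\sum c_i^2)$.

\section{A weaker quadratic bound}\label{s:weak}

Define a random graph $\B(n)$ on $\{1,\ldots,n\}$ as follows.
Let $\xi_1,\ldots,\xi_n$ be independent and uniform on $[0,1]$.
Given these values, join each pair $a<b$ independently with
probability~$\xi_b$. The subgraph induced by any $w$ vertices, taken in
increasing order, is distributed as $\B(w)$.

\begin{lemma}\label{l:degseq}
  For any integers $d_1,\ldots,d_w$, the probability that $\B(w)$ has
  degree sequence $(d_1,\ldots,d_w)$ is at most $1/w!$.
\end{lemma}
\begin{proof}
  Let $\Gamma_b$ be the set of neighbours of $b$ that are smaller
  than~$b$. These sets are independent, and for $0\le j<b$,
  \[
     \Pr(\abs{\Gamma_b}=j)=\binom{b-1}{j}\int_0^1x^j(1-x)^{b-1-j}\,dx
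     =\frac1b.
  \]
  Expose $\Gamma_w,\Gamma_{w-1},\ldots,\Gamma_1$ in turn. When
  $\Gamma_b$ is exposed, at most one value of $\abs{\Gamma_b}$ gives
  vertex $b$ degree~$d_b$.
\end{proof}

\begin{thm}
  As $k\to\infty$, $\Nge k\ge(e^{-2}-o(1))k^2$.
\end{thm}
\begin{proof}
  The expected number of regular induced subgraphs of order $\ell$ in
  $\B(n)$ is at most $\binom n\ell\ell/\ell!\le\ell(e^2n/\ell^2)^\ell$.
  If $n\le(1-\eps)k^2/e^2$ for a fixed $\eps>0$, the sum over
  $\ell\ge k$ is $o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

In the model of~\cite{DM}, a set of $k$ vertices is regular with
probability at most about $(2/k)^k$, and there are $\binom nk$ such
sets. We keep this probability but reduce the number of sets that
matter. The vertices are arranged in $M=O(k)$ chains, along which the
external neighbourhoods are nested. Two vertices of one chain then
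rarely have the same degree, so $\binom nk$ is in effect replaced by
$\binom Mk(n/M)^k$, which is smaller by an exponential factor.
Sets that use a chain many times are controlled by
Lemma~\ref{l:degseq}.

Throughout this section $k$ is large, and asymptotic notation refers to
$k\to\infty$, uniformly in all other variables.

\subsection*{The random graph model}

Put
\[
  \mu=\tfrac{21}{4},\qquad \eps=10^{-3},\qquad
  M=\lfloor\mu k\rfloor,\qquad L=\lfloor k/26.1\rfloor .
\]

\begin{lemma}\label{l:tour}
  There is a tournament on $[M]=\{1,\ldots,M\}$ in which every set $J$
  has at most $\log^2k$ elements with fewer than $0.499\abs J$
  out-neighbours in~$J$.
\end{lemma}
\begin{proof}
  Take a uniformly random tournament and put $b=\lceil\log^2k\rceil$.
  Let $I\subseteq J$ with $\abs I=b$ and $\abs J=r$. The sum of the
  out-degrees in $J$ of the elements of $I$ has mean $b(r-1)/2$, and is
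  a constant plus at most $br$ independent Bernoulli variables.
  By Hoeffding's inequality, it is less than $0.499\,br$ with
  probability $e^{-\Omega(br)}$. There are at most $(2M)^r$ choices for
  $I$ and $J$, and the sum over $r\ge b$ is $o(1)$.
\end{proof}

Fix such a tournament, and write $i\to j$ for its arcs.
The random graph $G$ has the vertices $(i,t)$, where $i\in[M]$ and $t$
is an integer with $\eps L+1\le t\le(1-\eps)L$.
The vertices with first coordinate $i$ form \emph{chain}~$i$.
The order of $G$ is
\begin{equation}\label{order}
   (1-2\eps+o(1))ML=(0.2007\ldots+o(1))k^2>\tfrac15k^2 .
\end{equation}
The edges are determined by the following independent choices.
\begin{itemize}\itemsep=0pt
\item For each $i$, choose $\zeta_i$ uniformly from $[0,1]$.
  The \emph{height} of $(i,t)$ is $(t-\zeta_i)/L$, which lies in
  $[\eps,1-\eps]$.
\item For each arc $i\to j$, choose $\theta_{ij}$ uniformly from
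  $[0,1]$. A vertex of chain $i$ is joined to all of chain $j$ if its
  height exceeds $\theta_{ij}$, and to none of chain $j$ otherwise.
\item On each chain, ordered by height, place a copy of the random
  graph $\B$ of Section~\ref{s:weak}.
\end{itemize}

\subsection*{A system of equations}

For $0\le p\le m$, let $\beta(m,p)$ be the probability that the
$(p+1)$-th smallest of $m+1$ independent uniform points of $[0,1]$ lies
in $[\eps,1-\eps]$. By Chernoff's bound,
\begin{equation}\label{betasmall}
   \beta(m,p)\le e^{-\eps m/8}\quad\text{if }\min\{p,m-p\}\le\eps m/2 .
\end{equation}
That point has density $(m+1)\binom mp x^p(1-x)^{m-p}$. Rescaling $x$,
we find for $0\le\Lambda\le1-2\eps$ that
\begin{equation}\label{betaint}
   \int_\eps^{1-\Lambda-\eps}x^p(1-\Lambda-x)^{m-p}\,dx
   \le\frac{(1-\Lambda)^{m+1}}{m+1}\binom mp^{-1}\beta(m,p).
\end{equation}

The next lemma takes the place of the enumeration of regular graphs
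used in~\cite{DM}. Its proof resembles the use of rotations in the
theory of stable matchings~\cite{I}.
For weights $w_j$ and a set $P$, write $w(P)=\sum_{j\in P}w_j$.

\begin{lemma}\label{l:few}
  Let $J\subseteq[M]$. For $i\in J$, let $w_i>0$ and $b_i$ be real, and
  let $K_i\subseteq J\setminus\{i\}$. Call $(P_i)_{i\in J}$ a
  \emph{solution} if $P_i\subseteq K_i$ and
  \begin{equation}\label{system}
      w(P_i)+\sum_{j\,:\,i\in P_j}w_j=b_i\qquad(i\in J).
  \end{equation}
  Write $m_i=\abs{K_i}$ and $p_i=\abs{P_i}$, and let
  $J_0=\{i\in J: m_i<\log^4k\}$. Then
  \[
     \sum_{\mathrm{solutions}}\;\prod_{i\in J}
        \binom{m_i}{p_i}^{-1}\beta(m_i,p_i)
     \le (M+1)^{\abs{J_0}}e^{o(k)} .
  \]
\end{lemma}
\begin{proof}
  Put $s=\log^3k$ and $q=\lceil 4M(1+\log 2M)/s\rceil$.
  Fix $Z\subseteq J$, and consider the solutions $P=(P_i)$ for which
  \begin{equation}\label{Zdef}
      \{i\in J:\min\{p_i,m_i-p_i\}<s\}=Z .
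  \end{equation}
  Order each $K_i$ uniformly at random, independently. Say that a
  solution is \emph{realised} if every $P_i$ is an initial segment
  of~$K_i$. This has probability $\prod_i\binom{m_i}{p_i}^{-1}$.

  For a realised solution $P$, define a digraph on
  $(J\setminus Z)\times\{+1,-1\}$ as follows. There is an arc from
  $(i,+1)$ to $(j,-1)$ if $j$ is the first element of
  $K_i\setminus P_i$, and an arc from $(i,-1)$ to $(j,+1)$ if $j$ is the
  last element of~$P_i$. Given that $P$ is realised, these first and
  last elements are independent, and each is uniform on a set of size
  at least~$s$. Following the arcs from a node, we see that it lies on
  a cycle of length $l$ with probability at most $1/s$. The expected
  number of cycles is therefore at most $\sum_{l\le2M}2M/(ls)\le q/2$.
  Call $P$ \emph{good} if it is realised and has at most $q$ cycles.
  By Markov's inequality,
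  \begin{equation}\label{good}
      \Pr(P\text{ is good})\ge\frac12\prod_{i\in J}\binom{m_i}{p_i}^{-1}.
  \end{equation}

  Now fix the orderings and a good solution $P$. Obtain $R$ from $Z$ by
  adding the first coordinate of one node from each cycle.
  We claim that no other realised solution $P'$ has $p_i'=p_i$ for all
  $i\in R$. Given such a $P'$, let $\sigma_i\in\{-1,0,1\}$ be the sign
  of $p_i'-p_i$, and let $Q_i$ be the symmetric difference of $P_i$
  and~$P_i'$. Subtracting the two instances of~\eqref{system} gives
  \[
      \sigma_i\,w(Q_i)+\sum_{j\,:\,i\in Q_j}\sigma_jw_j=0 .
  \]
  Multiply by $\sigma_iw_i$ and sum over $i$ to obtain
  \[
      \sum_{i\in J}\,\sum_{j\in Q_i}w_iw_j(1+\sigma_i\sigma_j)=0 .
  \]
  All terms are nonnegative, so $\sigma_j=-\sigma_i\ne0$ whenever
  $j\in Q_i$. The nodes $(i,\sigma_i)$ with $\sigma_i\neq0$ thus form a
  nonempty set in which every node has an arc to another.
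  This set contains a cycle. None of its nodes has first coordinate
  in $R$, a contradiction.

  By the claim, a good solution is determined by $(p_i)_{i\in Z}$
  and at most $q$ further pairs $(i,p_i)$. Hence at most
  $M^{\abs Z}(M^2+1)^q$ solutions satisfying~\eqref{Zdef} are good.
  By~\eqref{good}, the sum of $\prod_i\binom{m_i}{p_i}^{-1}$ over all
  solutions satisfying~\eqref{Zdef} is at most $2M^{\abs Z}(M^2+1)^q$.

  For $i\in Z\setminus J_0$, \eqref{betasmall} gives
  $\beta(m_i,p_i)\le M^{-2}$. Summing over $Z$, we bound the sum in the
  lemma by $2(M^2+1)^q(1+M)^{\abs{J_0}}(1+M^{-1})^M$.
  This suffices because $q\log M=o(k)$.
\end{proof}

\subsection*{The first moment}

Fix an order $\ell\ge k$, a degree $d$, a set $J\subseteq[M]$ of size
$r$, and positive integers $(w_i)_{i\in J}$ with sum~$\ell$.
Let $Y$ be the number of sets $S$ that induce a $d$-regular subgraph
of $G$ and consist of $w_i$ vertices from chain $i$ for each $i\in J$.

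Let $O_i$ be the set of out-neighbours of $i$ in $J$, and put
$o_i=\abs{O_i}$. Call $i\in J$ \emph{typical} if $r\ge k^{1/10}$ and
$o_i\ge0.499r$, and \emph{exceptional} otherwise.
By Lemma~\ref{l:tour}, at most $k^{1/10}$ indices are exceptional.

Consider a set $S$ counted by $Y$. Let $S_i$ be its part in chain $i$,
with heights $h_1<\cdots<h_{w_i}$. The \emph{prefix} of $S_i$ is
$P_i=\{j\in O_i:\theta_{ij}<h_1\}$. The \emph{profile} of $S_i$
consists of
\begin{itemize}\itemsep=0pt
\item the positive integers $g_s=L(h_{s+1}-h_s)$, for $1\le s<w_i$;
\item the disjoint sets $C_{i,s}=\{j\in O_i:h_s\le\theta_{ij}<h_{s+1}\}$,
  for $1\le s<w_i$;
\item the degree $\delta_i$ in $G[S_i]$ of the highest vertex of $S_i$.
\end{itemize}
Write $C_i=\bigcup_sC_{i,s}$, $c_i=\abs{C_i}$ and
$\Lambda_i=\sum_sg_s/L$.

A vertex in a chain $j$ with $j\to i$ is adjacent to all of $S_i$ or to
none of it. So the $(s+1)$-th vertex of $S_i$ has exactly $w(C_{i,s})$
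more neighbours in $S\setminus S_i$ than the $s$-th. Since $G[S]$ is
regular, the degree of the $s$-th vertex in $G[S_i]$ is
\begin{equation}\label{inner}
    \delta_i+w(C_{i,s})+\cdots+w(C_{i,w_i-1}).
\end{equation}
A graph on $w\ge2$ vertices has spread at most $w-2$. Therefore
\begin{equation}\label{admissible}
   w(C_i)\le w_i-2\quad\text{and}\quad
   0\le\delta_i\le w_i-1-w(C_i)\qquad\text{if } w_i\ge2 .
\end{equation}
If $w_i=1$, the only profile has $C_i=\emptyset$ and
$\Lambda_i=\delta_i=0$. Call a profile \emph{admissible} if it meets
these conditions and $\Lambda_i\le1-2\eps$. Define
\[
   W_i=\frac{L}{w_i!}\sum_{\mathrm{profiles}}
     \frac{(1-\Lambda_i)^{o_i-c_i+1}}{o_i-c_i+1}
     \prod_{s=1}^{w_i-1}\Bigl(\frac{g_s}{L}\Bigr)^{\abs{C_{i,s}}},
\]
where the sum is over the admissible profiles for chain~$i$.

\begin{lemma}\label{l:product}
   We have $\E Y\le e^{o(\ell)}\prod_{i\in J}W_i$.
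\end{lemma}
\begin{proof}
  Fix an admissible profile for every $i\in J$, and put
  $K_i=O_i\setminus C_i$ and $m_i=o_i-c_i$.
  The lowest vertex of $S_i$ has degree
  \[
     \delta_i+w(C_i)+w(P_i)+\sum_{j\,:\,i\in P_j}w_j
       +\sum_{j,s\,:\,i\in C_{j,s}}(w_j-s)
  \]
  in $G[S]$. Since this equals $d$, the prefixes form a solution
  of~\eqref{system} for some $b_i$ that depend only on the fixed data.

  Fix such a solution. Suppose that $S_i$ has the specified gaps $g_s$
  and lowest height~$x$. The thresholds $\theta_{ij}$ produce the
  specified sets $P_i$ and $C_{i,s}$ with probability
  \[
      x^{p_i}(1-\Lambda_i-x)^{m_i-p_i}\prod_s(g_s/L)^{\abs{C_{i,s}}}.
  \]
  Independently, $G[S_i]$ has the degrees~\eqref{inner} with
  probability at most $1/w_i!$, by Lemma~\ref{l:degseq}.
  Summing over the lowest vertex and averaging over $\zeta_i$ gives at
  most $L$ times the integral over $\eps\le x\le1-\Lambda_i-\eps$.
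  Different chains involve disjoint sets of random choices.
  By~\eqref{betaint}, the expected number of sets $S$ with these
  profiles and prefixes is at most
  \[
     \prod_{i\in J}\Biggl(\frac{L}{w_i!}\,
       \frac{(1-\Lambda_i)^{m_i+1}}{m_i+1}
       \binom{m_i}{p_i}^{-1}\beta(m_i,p_i)
       \prod_s\Bigl(\frac{g_s}{L}\Bigr)^{\abs{C_{i,s}}}\Biggr).
  \]
  Now sum over the solutions using Lemma~\ref{l:few}. A typical index
  $i\in J_0$ has $w_i\ge c_i\ge o_i-\log^4k\ge k^{1/10}/3$. Hence
  $\abs{J_0}\le k^{1/10}+3\ell k^{-1/10}$, and
  $(M+1)^{\abs{J_0}}=e^{o(\ell)}$. Summing over the profiles completes
  the proof.
\end{proof}

For fixed $J$, the quantity $W_i=W_i(w_i)$ also depends on the other
weights, through~\eqref{admissible}. The following bounds do not.
Put $a=r/\ell\in(0,1]$. For $0<y\le\frac12$ and $z>0$, define
\[
    U=\frac{1}{e^{13a(1-y)}-1},\qquad
    F(z)=z+\sum_{w\ge2}\frac{2y^{2-w}U^{w-1}}{w!}\,z^w .
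\]

\begin{lemma}\label{l:local}
  If $i$ is typical, then $W_i$ is at most the coefficient of
  $z^{w_i}$ in $F(z)/(13a)$.
  For every $i\in J$, we have $W_i\le L(2L)^{w_i-1}/((w_i-1)!)^2$.
\end{lemma}
\begin{proof}
  We omit the subscript $i$. If $w=1$ then $W=L/(o+1)$, so suppose that
  $w\ge2$. For integers $j\ge2$ we have $j\le2y^{2-j}$.
  By~\eqref{admissible}, the number of choices for $\delta$ is
  \[
      w-w(C)\le2y^{2-w+w(C)}\le2y^{2-w}y^{c}.
  \]
  For fixed gaps, the sum of $\prod_s(g_s/L)^{\abs{C_s}}$ over all
  disjoint $C_s\subseteq O$ of total size $c$ is $\binom oc\Lambda^c$.
  Since $\binom oc/(o-c+1)=\binom{o+1}{c}/(o+1)$,
  \[
     \sum_{c=0}^{o}\binom oc(y\Lambda)^c\,\frac{(1-\Lambda)^{o-c+1}}{o-c+1}
     \le\frac{(1-(1-y)\Lambda)^{o+1}}{o+1}
     \le\frac{e^{-(1-y)o\Lambda}}{o+1}.
  \]
  Consequently
  \begin{equation}\label{Wbound}
     W\le\frac{L}{o+1}\cdot\frac{2y^{2-w}}{w!}
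        \sum_{g_1,\ldots,g_{w-1}}e^{-(1-y)o\Lambda}.
  \end{equation}
  If $i$ is typical, then $o/L\ge0.499\cdot26.1\,r/k\ge13a$.
  Thus $L/(o+1)\le1/(13a)$ and the sum in~\eqref{Wbound} is at most
  $U^{w-1}$, which gives the first claim.
  For the second, take $y=\frac12$ and note that the sum has at most
  $\binom{L}{w-1}$ terms, each at most~1.
\end{proof}

\subsection*{Evaluation of the bound}

Let $H(x)=-x\log x-(1-x)\log(1-x)$, and define
\[
   \psi(a)=\mu H(a/\mu)-a\log(13a),\qquad
   \varPhi(a,y,z)=\psi(a)+a\log F(z)-\log z .
\]

\begin{lemma}\label{l:numeric}
  For each $a\in(0,1]$, there are $y\in(0,\frac12]$ and $z\in[1,25]$
  such that $\varPhi(a,y,z)\le-0.002$.
\end{lemma}
\begin{proof}
  We divide the range of $a$ into two cases.

  \medskip\noindent\textbf{Case (a): $a\le\frac12$.}
  Take $y=\frac12$ and put $\gamma=2U$, so that
  $F(z)=(e^{\gamma z}-1)/\gamma$. Take
  $z=1/(a\gamma)=(e^{13a/2}-1)/(2a)$, which lies in $[1,25]$.
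  Since $e^x-1\ge xe^{x/2}$ for $x\ge0$, we have
  $\gamma\le\frac{4}{13a}e^{-13a/4}$.
  Also $\mu H(a/\mu)\le a\log(e\mu/a)$ and $e\mu/4<3.57$. Therefore
  \begin{align*}
     \varPhi&\le a\log\frac{e\mu}{a}-a\log(13a)+1+\log a+(1-a)\log\gamma\\
        &\le\log\frac{4e}{13}+\varphi(a),
     \qquad\text{where }\varphi(a)=a\log\frac{3.57}{a}-\frac{13}4a(1-a).
  \end{align*}
  For $a\le0.16$,
  \[
      \varphi(a)\le a\bigl(\log(3.57/a)-2.73\bigr)\le3.57e^{-3.73}<0.086 .
  \]
  On $[0.16,\frac12]$ the function $\varphi$ is convex, and
  $\varphi(\frac12)<0.171$. As $\log(4e/13)<-0.178$, we obtain
  $\varPhi<-0.007$.

  \medskip\noindent\textbf{Case (b): $a\ge\frac12$.}
  Take $y=\frac18$ and $z=9$. Comparing coefficients shows that
  $F(z)\le ze^{8Uz}$, so
  \[
     \varPhi\le\psi(a)-(1-a)\log9+u(a),
     \qquad\text{where } u(a)=\frac{72a}{e^{91a/8}-1}.
  \]
  We calculate
  \begin{gather*}
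     \psi(1)=5.25\log5.25-4.25\log4.25-\log13<-0.0086,\\
     \psi'(1)=\log\frac{4.25}{13}-1>-\log9,\qquad
     \psi''(a)=-\frac{1}{\mu-a}-\frac2a<-2 .
  \end{gather*}
  By Taylor's theorem, $\varPhi\le-0.0086-(1-a)^2+u(a)$.
  The function $u$ is decreasing, with $u(0.5)<0.123$, $u(0.65)<0.029$
  and $u(0.8)<0.0065$. On the intervals $[0.5,0.65]$, $[0.65,0.8]$ and
  $[0.8,1]$, the term $(1-a)^2$ is at least $0.1225$, $0.04$ and $0$
  respectively. On each of them we get $\varPhi\le-0.002$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Fix $\ell\ge k$, $d$ and $J$, and choose $y$ and $z$ for $a=r/\ell$ by
  Lemma~\ref{l:numeric}. For exceptional indices we use
  \[
     \sum_{w\ge1}\frac{L(2L)^{w-1}}{((w-1)!)^2}\,z^w
     \le Lz\,e^{2\sqrt{2Lz}}=e^{O(\sqrt k)} .
  \]
  There are at most $k^{1/10}$ such indices, and
  $F(z)/(13a)\ge\frac1{13}$. Summing over all weights with total
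  $\ell$, Lemmas~\ref{l:product} and~\ref{l:local} give
  \[
      \sum_{(w_i)}\E Y\le e^{o(\ell)}z^{-\ell}
        \Bigl(\frac{F(z)}{13a}\Bigr)^{r}.
  \]
  Since $M\le\mu\ell$, the number of choices for $J$ is
  $\binom Mr\le e^{\ell\mu H(a/\mu)}$. There are at most $\ell$ choices
  for each of $r$ and $d$. Hence the expected number of regular induced
  subgraphs of order $\ell$ is at most $e^{-(0.002-o(1))\ell}$.
  The sum over $\ell\ge k$ is $o(1)$, and the theorem follows
  from~\eqref{order}.
\end{proof}

\section{Nearly regular induced subgraphs}\label{s:near}

Let $G$ be a graph with vertex set $V$, order $n$ and adjacency
matrix~$A$. We regard $x\in[0,1]^V$ as a fractional induced subgraph.
Its \emph{mass} is $\abs x=\sum_ux_u$, and its \emph{degrees} are the
numbers $(Ax)_u$ with $x_u>0$. Put $Q(x)=x\trans Ax$, so that
$0\le Q(x)\le\abs x^2$. Inequalities and minima of vectors are taken
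coordinatewise.

As in the density increment arguments of~\cite{AKS}, we show that
irregularity forces the edge count to move. We repeatedly add vertices
of low degree and discard those of highest degree. The difficulty is
that each new vertex must have degree no greater than those already
present. Brouwer's fixed point theorem supplies an order of arrival
with this property.

\begin{lemma}\label{l:slide}
  Let $N$ be a positive integer and $\eta=n/N$. Suppose that $m_0=0$
  and $0\le m_t-m_{t-1}\le\eta$ for $1\le t\le N$.
  Then there are $x_0,\ldots,x_N\in[0,1]^V$ with $\abs{x_t}=m_t$, and
  reals $\alpha_t,\beta_t$, such that the following hold for
  $1\le t\le N$.
  \begin{itemize}\itemsep=0pt
  \item[(i)] The vector $v_t=\min\{x_{t-1},x_t\}$ has mass at least
     $m_t-\eta$, and its degrees lie in $[\alpha_t-2\eta,\beta_t+\eta]$.
  \item[(ii)] $Q(x_t)-Q(x_{t-1})\le
     2\eta\alpha_t-2(\eta-m_t+m_{t-1})\beta_t$.
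  \item[(iii)] $Q(x_t)\le m_t(\beta_t+2\eta)$.
  \end{itemize}
\end{lemma}
\begin{proof}
  For $f\in[0,n]^V$, $c\in[0,1]^V$ and $0\le m\le\abs c$, define the
  vector $\pi=\low(f,c,m)$ by
  \[
      \pi_u=\min\bigl\{c_u,\max\{0,(\tau-f_u)/\eta\}\bigr\},
  \]
  where the \emph{threshold} $\tau\in[0,n+\eta]$ is chosen so that
  $\abs\pi=m$. Each $\pi_u$ is continuous and nondecreasing in $\tau$,
  so $\pi$ exists and is unique. By compactness of the range of $\tau$,
  it depends continuously on $(f,c,m)$. Moreover,
  \begin{equation}\label{lowprop}
     \pi_u>0\ \Longrightarrow\ f_u\le\tau,\qquad
     \pi_u<c_u\ \Longrightarrow\ f_u\ge\tau-\eta .
  \end{equation}

  Let $f_1,\ldots,f_N\in[0,n]^V$. Let $R_N$ be the all-ones vector, and
  for $t=N,\ldots,1$ put
  \[
      \rho_t=\low(f_t,R_t,\eta),\qquad R_{t-1}=R_t-\rho_t .
  \]
  Then put $x_0=0$ and, for $t=1,\ldots,N$,
  \[
      x_t=\low(f_t,\,x_{t-1}+\rho_t,\,m_t).
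  \]
  These vectors are well defined, since $\abs{R_t}=t\eta$ and, by
  induction, $x_t\le R_t$. The map
  $(f_t)_t\mapsto\bigl(\frac12A(x_{t-1}+x_t)\bigr)_t$ takes the cube
  $([0,n]^V)^N$ continuously into itself. Choose a fixed point.
  Let $\alpha_t$ be a threshold for $\rho_t$, and let $\beta_t+\eta$ be
  a threshold for~$x_t$.

  The vector $\sigma_t=x_{t-1}+\rho_t-x_t$ is nonnegative and has mass
  $\eta-m_t+m_{t-1}$. By~\eqref{lowprop}, we have $f_t\le\alpha_t$ on
  the support of $\rho_t$ and $f_t\ge\beta_t$ on the support
  of~$\sigma_t$. As $A$ is symmetric,
  \[
      Q(x_t)-Q(x_{t-1})=2(\rho_t-\sigma_t)\trans f_t,
  \]
  which gives (ii).

  Again by~\eqref{lowprop}, we have $f_t\le\beta_t+\eta$ on the support
  of $x_t$, and $f_t\ge\alpha_t-\eta$ on the support of $R_{t-1}$,
  which contains that of $x_{t-1}$. Since $x_t-v_t\le\rho_t$ and
  $x_{t-1}-v_t\le\sigma_t$, both differences have mass at most~$\eta$.
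  Hence $f_t-\eta\le Av_t\le f_t$ and $Ax_t\le f_t+\eta$.
  This gives (i) and~(iii).
\end{proof}

\begin{thm}\label{t:weighted}
  For every graph on $n$ vertices and every real $m\in(0,n)$, there is
  a fractional induced subgraph of mass $m$ whose degrees lie in an
  interval of length $m^2/(2(n-m))$.
\end{thm}
\begin{proof}
  Apply Lemma~\ref{l:slide} with $N$ large and $m_t=\min\{t\eta,m\}$.
  Put $t_0=\lceil m/\eta\rceil$. Summing (ii) over $t>t_0$ gives
  \[
      2\eta\sum_{t>t_0}(\beta_t-\alpha_t)\le Q(x_{t_0})\le m^2 .
  \]
  So some $t>t_0$ has $\beta_t-\alpha_t\le m^2/(2(n-m-\eta))$.
  Let $N\to\infty$ and take a limit point of the corresponding
  vectors~$v_t$. By (i), it has the required properties.
\end{proof}

To \emph{sample} from $x\in[0,1]^V$ is to form a set $S$ by including
each vertex $u$ independently with probability~$x_u$.

\begin{proof}[Proof of Theorem~\ref{t:spread}]
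  Fix $\eps\in(0,1)$. Since $\Nge k(D)\le N_k(D)$, it suffices to bound
  $N_k(D)$ from above and $\Nge k(D)$ from below.

  Let $G$ have $n=\lceil(1+\eps)k^2/(2D)\rceil$ vertices.
  Put $\lambda=4\sqrt{k\log k}$ and $m=k+\lambda$, so that
  $\lambda=o(D)$ and $m=o(n)$. Theorem~\ref{t:weighted} gives a vector
  $x$ of mass $m$ whose degrees lie in an interval of length
  $(1+o(1))D/(1+\eps)$. Sample $S$ from~$x$.
  By~\eqref{chernoff} and $n\le k^2$, with probability $1-o(1)$ both
  $\abs S$ and the number of neighbours in $S$ of every vertex are
  within $\lambda$ of their means. Deleting at most $2\lambda$ vertices
  from $S$ leaves exactly $k$, which induce a subgraph of spread at
  most $(1+o(1))D/(1+\eps)+4\lambda\le D$. Thus $N_k(D)\le n$.

  For the lower bound we use a version of the linear model
  of~\cite[Section~2]{DM}. Put $n=\lfloor(1-\eps)k^2/(2D)\rfloor$, and
  join distinct $i,j\in\{1,\ldots,n\}$ independently with probability
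  $(i+j)/(2n)$. Let $S$ be a set of size $\ell\ge k$, and put
  $s=\lceil\eps\ell/4\rceil$. Let $X$ be the sum of the degrees within
  $S$ of its $s$ largest elements, minus the same sum for its $s$
  smallest elements. The expected degree of $i\in S$ is
  $\bigl((\ell-2)i+\sum_{j\in S}j\bigr)/(2n)$, so
  \[
     \E X\ge\frac{s(\ell-2)(\ell-s)}{2n}
       \ge\bigl(1+\tfrac12\eps\bigr)sD(\ell/k)^2 .
  \]
  If $S$ induces a subgraph of spread at most $D$, then $X\le sD$.
  Since $X$ is a sum of at most $2s\ell$ independent variables, each
  lying in an interval of length~2, Hoeffding's inequality gives
  \[
     \Pr(X\le sD)\le\exp\bigl(-\eps^3D^2\ell/(64k)\bigr)\le n^{-2\ell}.
  \]
  The union bound over all $S$ shows that $\Nge k(D)>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ratio}]
  For $c\ge2$, the bound $f(n,c)\le7cn/\log n$ is
  in~\cite[Section~1]{AKS}, and $f(n,c)$ is nondecreasing in~$c$.
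  For the lower bound, choose $\eps\in(0,\frac1{10})$ with
  $(1+2\eps)/(1-3\eps)\le c$. Let $G$ have $n$ vertices, where $n$ is
  large, and put
  \[
     m=\Bigl\lfloor\frac{\eps n}{10\log n}\Bigr\rfloor,\qquad
     d=\frac{10\log n}{\eps^2},\qquad
     m_t=\min\{t,m\}+\tfrac12\eps\max\{0,t-\tfrac12n\}.
  \]
  Apply Lemma~\ref{l:slide} with $N=n$, so that $\eta=1$.

  \medskip\noindent\textbf{Case (a): some $t>m$ has $\beta_t\ge d$ and
  $\alpha_t\ge(1-\eps)\beta_t$.}
  Sample $S$ from~$v_t$. By (i) and~\eqref{chernoff}, with probability
  $1-o(1)$ we have $\abs S\ge m/2$ and all degrees of $G[S]$ lie in
  $[(1-3\eps)\beta_t,(1+2\eps)\beta_t]$. This subgraph suffices.

  \medskip\noindent\textbf{Case (b): there is no such $t$.}
  Call $t$ \emph{dense} if $Q(x_t)>(d+2)m_t$. If $t>m$ is dense, then
  (iii) gives $\beta_t\ge d$ and $\beta_t\ge Q(x_t)/(2m_t)$.
  Hence $\alpha_t<(1-\eps)\beta_t$. As $m_t-m_{t-1}\le\frac12\eps$,
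  it follows from (ii) that
  \[
     Q(x_{t-1})\ge Q(x_t)+\eps\beta_t
       \ge\Bigl(1+\frac{\eps}{2m_t}\Bigr)Q(x_t).
  \]
  In particular $t-1$ is dense as well. We have $m_t=m$ for
  $m<t\le n/2$, and $m_n\ge\eps n/4$. So if $n$ were dense, we would
  get
  \[
     Q(x_m)\ge\Bigl(1+\frac{\eps}{2m}\Bigr)^{n/3}\,\frac{\eps n}{4}
       \ge n^{8/3-o(1)}>n^2,
  \]
  which is impossible. Thus $Q(x_n)\le(d+2)m_n$.
  Sample $S$ from $x_n/(d+2)$. The expected number of vertices of
  $G[S]$ exceeds the expected number of edges by
  \[
      \frac{m_n}{d+2}-\frac{Q(x_n)}{2(d+2)^2}\ge\frac{\eps n}{8(d+2)} .
  \]
  Removing one end of each edge gives an independent set of size
  $\Omega(\eps^3n/\log n)$, which completes the proof.
\end{proof}

\end{document}
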